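\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\title{Moments of the heavy-quark parton distribution\\ at order $\alpha_s/m^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\maketitle

\begin{abstract}
All moments of the valence heavy-quark distribution in an unpolarized heavy hadron are calculated through order $\alpha_s/m^2$, together with the tree-level $1/m^3$ term. The new ingredient is the one-loop coefficient of the chromomagnetic operator, obtained in closed form. It gives a next-to-leading-order relation between the momentum fractions in vector and pseudoscalar mesons which contains no unknown hadronic parameter. We also prove that the inverse-mass series of the QCD sum rule previously used for these moments diverges at the $c$-quark mass, so that its failure cannot be cured by adding higher orders.
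\end{abstract}

\section{}

Descriptions of heavy hadron production and decay often rely on an expansion in the inverse heavy quark mass $1/m$. The moments of the heavy-quark distribution in a hadron $H$,
\be
M_N=\int\limits_0^1dx\,x^{N-1}Q_H(x,\mu),
\ee
are a natural place to test it. Oganesian \cite{og} expanded the QCD sum rules of \cite{bko} for a pseudoscalar meson to order $1/m^2$, without gluon corrections. He found that this order is adequate for the $b$ quark, and concluded that higher terms are needed for the $c$ quark.

The moments can also be studied without sum rules, in heavy quark effective theory (HQET) \cite{jr,bsuv}. The closest earlier result is that of Pirjol \cite{pir}, who obtained all moments through $1/m^2$ at tree level. Radiative corrections are known at leading power \cite{mn,neu,wang}, and recent work aimed at lattice calculations is also restricted to leading power \cite{xiong}. Corrections of order $\alpha_s/m^2$ have been calculated for inclusive $B$ decays \cite{egn}, but to our knowledge not for the parton distribution.

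Here we first show that the series begun in \cite{og} diverges for charm. We then calculate the complete $\alpha_s/m^2$ correction directly in QCD, for every $N$ and for any hadron with one heavy quark. The result is given in eqs.~(\ref{main})--(\ref{gN}).

Let us recall the sum rule. In \cite{og} the meson mass is $m_H=m+\bar\Lambda$, the continuum threshold is $m^2+2m\omega$, the Borel parameter is $2m\tau$ and the photon virtuality is $Q^2=\gamma m_H^2$. The parameters $\bar\Lambda<2\omega$, $\tau$, $\gamma$ and the logarithmic factor of the quark condensate are held fixed. With $\rho=m^2/m_H^2$ and $w=\sqrt{1+4\rho/\gamma}$, one has $M_N=R/K$, where
\begin{align}
R&=\frac1{2\tau^3}\int\limits_0^\omega d\nu\,\nu e^{-\nu/\tau}\int\limits_{\nu(1-w)}^{\nu(1+w)}\frac{W\,dt}{\lambda^{N+1}}+R_c,\qquad
K=\frac1{\tau^3}\int\limits_0^\omega\frac{\nu^2e^{-\nu/\tau}d\nu}{1+2\nu/m}+K_c,\nonumber\\
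W&=\frac{w^2+t/m+(w^2-1)\nu/m}{\sqrt{(1+t/m)^2+(w^2-1)(1+2\nu/m)}}-\frac{w^2-1}{w},\\
\lambda&=\lambda_0+\frac tm+\frac{2\rho\nu}{\gamma m},\qquad \lambda_0=1+\frac{\rho-1}{\gamma}.\nonumber
\end{align}
(We take $\lambda$ from the unexpanded sum rule of \cite{og}; its rescaled form is printed there without the $1/\gamma$ in the last term.) The condensate terms $R_c$, $K_c$ are polynomials in $1/m$, $\rho$ and $1/\lambda_0$.

Continue these expressions to $1/m=-s$, with $0\le s<1/(2\omega)$. Here $K$, $R_c$ and $W$ are analytic. The minimum of $\lambda$ is attained only at the corner $\nu=\omega$, $t=\omega(1+w)$. At this corner the radicand equals $[w-s\omega(1+w)]^2$, and
\be
W=1/w>0,\qquad \lambda=\lambda_c(s)=\lambda_0-\tfrac12s\omega(1+w)^2 .
\ee
We have $\lambda_c(0)=1$ and $\lambda_c(1/2\omega)=(1-w)/2-1/\gamma<0$. Hence $\lambda_c$ has a first zero $s_*<1/(2\omega)$. On $[0,s_*)$ the function $R$ is analytic. As $s\to s_*$ it tends to infinity, because $\lambda$ vanishes linearly at the corner of a two-dimensional region and $N+1\ge2$.

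If the Taylor series of $M_N$ had a radius larger than $s_*$, its sum times $K$ would equal $R$ on $[0,s_*)$ and would be bounded there. This is a contradiction. Therefore \emph{the series diverges for all $m<1/s_*$, and in particular for $m\le2\omega$}, whatever the values of $N$, $\gamma$, $\tau$ and the condensates.

The values used in \cite{og} are $\omega=1.4$ GeV, $\bar\Lambda=0.6$ GeV and $m_c=1.3$ GeV, so charm lies far inside the region of divergence. Moreover, $\lambda_c\simeq-0.04$ for $\gamma=4$, $1/s=4$ GeV, and $\lambda_c\simeq-0.03$ for $\gamma=2$, $1/s=5$ GeV. In the latter case the series diverges even for the $b$ quark, although its first terms may still be a useful approximation.

We turn to the direct calculation. Let $v$ be the hadron velocity and $n$ a light-like vector with $nv=1$. In intermediate formulas the pole mass is $m=1$, and
\[
P=iD=v+\pi,\qquad z=nP,\qquad j=N-1,\qquad \av X=\frac{\av{H|\bar QXQ|H}}{2m_H},
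\]
with the hadron spin averaged. The moments are given by the twist-two operators in the $\overline{\rm MS}$ scheme,
\be
M_N=(m/m_H)^{j}\,\av{\slashed n z^j}.
\label{def}
\ee
We consider the valence (non-singlet) operators, so their quark fields are not closed into a loop. Light quarks are massless. With $\pi_0=v\pi$ and $\gamma^{\mu\nu}=\frac12[\gamma^\mu,\gamma^\nu]$, the usual parameters are
\begin{align}
\mu_\pi^2&=-\av{\pi_\perp^2},&\mu_G^2&=\av{\gamma_{\mu\nu}\pi_\perp^\mu\pi_\perp^\nu},\nonumber\\
\rho_D^3&=\av{\pi_{\perp\mu}\pi_0\pi_\perp^\mu},&\rho_{LS}^3&=\av{\gamma_{\mu\nu}\pi_\perp^\mu\pi_0\pi_\perp^\nu},
\end{align}
where $\perp$ means orthogonal to $v$. They are taken in the physical state, and beyond tree level they are renormalized as HQET operators in the $\overline{\rm MS}$ scheme. We also put
\be
F_{\mu\nu}=[P_\mu,P_\nu],\qquad e_\nu=n^\mu F_{\mu\nu},\qquad
\Sigma=\tfrac12\gamma^{\mu\nu}F_{\mu\nu},\qquad E=\slashed n\slashed e .
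\ee

The tree-level result follows from $\slashed PQ=Q$ and the two identities
\be
\slashed P^2=P^2+\Sigma,\qquad
\tfrac12\{\slashed P,\slashed nz^j\}=z^{N}+\tfrac12\gamma^{\mu\nu}n_\nu[P_\mu,z^j].
\label{id}
\ee
Expand $z=1+n\pi$, average over the direction of $n$, and use the normalization $\av{\slashed n}=1$. Through third order this gives
\begin{align}
\av{\slashed nz^j}&=1+j\av{\pi_0}+\frac{Nj}6\mu_\pi^2+\frac j2\av E
-j(j-1)\Bigl(\frac{N\rho_D^3}{18}+\frac{\rho_{LS}^3}6\Bigr),\nonumber\\
2\av{\pi_0}&=\mu_\pi^2-\av\Sigma .
\label{tree}
\end{align}
The electric part of $\Sigma$ is $\slashed v[\pi_0,\slashed\pi_\perp]$. Writing $Q=(1+\slashed\pi_\perp/2)h$ with $\slashed vh=h$ and $\pi_0h\simeq0$, we find its average to be $-\av{\slashed\pi_\perp\pi_0\slashed\pi_\perp}=-\rho_D^3-\rho_{LS}^3$. Since $n^\mu n^\nu$ averages to $(4v^\mu v^\nu-g^{\mu\nu})/3$,
\be
\av\Sigma=\mu_G^2-\rho_D^3-\rho_{LS}^3,\qquad
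\av E=-\tfrac23(\mu_G^2+\rho_D^3+\rho_{LS}^3).
\label{SE}
\ee

At one loop we use the standard matching procedure: the Wilson coefficients are given by the loop integrals expanded in all soft quantities, in $d=4-2\epsilon$ dimensions \cite{match}. The soft gluons are treated as an external field, in the background Feynman gauge \cite{bg}. Derivatives of $F$ and terms quadratic in $F$ start at $1/m^3$ and are dropped. A symmetrically ordered function of $P$ can then be represented by a function of an ordinary vector $p$, with the product rule
\be
X*Y=XY+\tfrac12F_{\mu\nu}\,\partial_p^\mu X\,\partial_p^\nu Y .
\label{star}
\ee

Put $a=\alpha_sC_F/4\pi$ and $r=C_A/2C_F$. By the colour algebra, the internal quark feels the field $(1-r)F$ and the internal gluon feels $rF$. With $\Phi_q=\frac12\{\slashed q,\Sigma\}$, their propagators are
\be
S(q)=\frac{\slashed q+1}{q^2-1}-(1-r)\frac{\Phi_q+\Sigma}{(q^2-1)^2},\qquad
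D_{\mu\nu}(k)=\frac{g_{\mu\nu}}{k^2}-\frac{2rF_{\mu\nu}}{k^4}.
\ee
The basic integral is the self-energy with a weight $f(nq)$, where $q=p-k$:
\be
\Gamma[f]=ig^2C_F\!\int\!\frac{d^dk}{(2\pi)^d}f(nq)\gamma^\mu S\gamma^\nu D_{\mu\nu}
=-a\!\int\limits_0^1\!dx\Bigl[f(xz){\cal A}+\tfrac12f'(xz){\cal B}\Bigr].
\label{Gam}
\ee
Here $x$ is the Feynman parameter and $y=1-x$. After the shift $q=xp-\ell$, higher derivatives of $f$ drop out because $n^2=0$. The numerators are simplified by
\[
\gamma^\mu\Phi_q\gamma_\mu=(6-d)\Phi_q,\quad
\gamma^\mu\Sigma\gamma_\mu=(d-4)\Sigma,\quad
F_{\mu\nu}\gamma^\mu(\slashed q+1)\gamma^\nu=2(\Sigma-\Phi_q),
\]
and we obtain
\begin{align}
{\cal A}&=[(2-d)x\slashed p+d]J+\bigl\{xb_3\Phi_p-[(1-r)(d-4)y+4rx]\Sigma\bigr\}J',\nonumber\\
{\cal B}&=(2-d)\slashed nJ_{-1}+b_3\Phi_nJ .
\label{AB}
\end{align}
The function $J(\Delta)=\Gamma(\epsilon)(\mu^2e^{\gamma_E}/\Delta)^\epsilon$ is taken at $\Delta=y-xyp^2$. Its primes denote $d/d\Delta$, and $J_{-1}'=J$. We use the abbreviations
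\begin{align}
b_1&=2+(d-2)y,&b_2&=(1-r)[2-(6-d)y],\nonumber\\
b_3&=4rx-(1-r)(6-d)y,&b_4&=xb_1-b_2-4rx .
\end{align}

Inside a one-loop term the tree equation of motion may be used. Denote the tree operator $\slashed nz^j$ by $T$. For a scalar function $X$, eqs.~(\ref{id}) and (\ref{star}) give
\be
\slashed pX\to X,\qquad (p^2-1)X,\ (p^2-1)\slashed nX\to-X\Sigma,\qquad z^N\to T-\tfrac j2E .
\label{r1}
\ee
Thus $J\to J+xyJ'\Sigma$, and similarly for $J'$. After this step $\Delta=y^2$ and $J''=-(1+\epsilon)J'/y^2$.

In terms that already contain $F$ we put $p=v$ and project both fields on $\slashed v=1$. The electric components $[\pi_0,\pi_\perp]$ then vanish by the equation of motion, and
\be
\begin{gathered}
\Phi_v,\ \Phi_n\to\Sigma,\qquad \tfrac12\{\slashed v,E\}\to E,\qquad \slashed n\slashed v\slashed e\to-E,\\
\slashed n\Sigma\slashed n=-2E,\qquad \slashed n\Phi_v\slashed n\to2(\Sigma+E).
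\end{gathered}
\label{r2}
\ee

Apply these rules first to the self-energy $\Gamma[1]$. After mass renormalization and a redefinition of the quark field, the Dirac operator becomes $\slashed P-1+\frac12(c_F-1)\Sigma$, where
\be
c_F^{\rm bare}=1-2a\!\int\limits_0^1\!dx\,yb_4J'
=1+\frac{\alpha_s}{2\pi}\Bigl[C_F+C_A\Bigl(\frac1{2\epsilon}+1+\ln\frac\mu m\Bigr)\Bigr].
\label{cF}
\ee
Without the pole, this is the known chromomagnetic coefficient $c_F$ \cite{eh}.

Now let $f(z)=z^j$. Adding $\eta\bar Q\slashed nf(z)Q$ to the Lagrangian is the same as replacing $P$ by $P+\eta nf(z)$ in the Dirac operator. The replacement changes $F_{\mu\nu}$ by $\eta f'(n_\mu e_\nu-n_\nu e_\mu)$, and hence $\Sigma$ by $\eta f'E$. The first-order variation of an ordered function is therefore
\be
\delta X=f\,n\partial_pX+f'X^{(1)}\big|_{\Sigma\to E},
\label{var}
\ee
where $X^{(1)}$ is the part of $X$ linear in $F$.

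We add and subtract $\delta\Gamma[1]$. Together with the tree operator, the added term is the variation of the full corrected Dirac operator. The variation of the field redefinition vanishes by the equation of motion, so this sum equals $\slashed nf+\frac12(c_F-1)f'E$. Repeat the derivation of (\ref{tree}) with the corrected equation of motion. Now $P^2-1\to-c_F\Sigma$ and $\slashed nf\to zf+\frac12f'E+\frac12(c_F-1)f\Sigma$. The last term does not depend on $j$ at this order and cancels against the normalization at $j=0$. This part of the matrix element is thus
\be
1+\frac{j(N+3)}6\mu_\pi^2+\frac j2c_F\av{E-\Sigma}.
\label{point}
\ee
The heavy quark spin decouples in HQET, so $E$ and $\Sigma$ are renormalized by the same factor. That factor removes the pole of (\ref{cF}).

It remains to calculate the vertex diagrams minus $\delta\Gamma[1]$. The insertion of the operator into the internal quark line is given by (\ref{var}) applied to $S(q)$. With $u=x^j-1$, this diagram minus $\delta\Gamma[1]$ is
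\be
a\!\int\limits_0^1\!dx\Bigl\{-uz^j\,n\partial_p{\cal A}-\tfrac j2(xz)^{j-1}n\partial_p{\cal B}
+jy\bigl[(x^{j-1}-1)b_2-4rx\bigr]J'E\Bigr\},
\label{box}
\ee
where $n\partial_p\Delta=-2xyz$.

The operator can also emit the virtual gluon, through the vertex $\slashed nn^\mu[f(nq+nk)-f(nq)]/nk$. The correction term of (\ref{star}) for this vertex does not contribute, since it is proportional to $\slashed n\slashed e\slashed n=0$, to $ne=0$, or to the electric field $ve$. The two mirror diagrams are equal after the reduction (\ref{r2}). Their sum is
\be
\begin{split}
2a\!\int\limits_0^1\!dx\,\frac{uz^{j-1}}y\Bigl\{2xz\slashed nJ&-(1-r)yJ'\slashed n(x\Phi_p+\Sigma)\slashed n\\[-2mm]
&-2rxJ'\slashed n(x\slashed p+1)\slashed e\Bigr\}.
\end{split}
\label{sail}
\ee
The diagram with both ends of the gluon on the operator vanishes, because $n^\mu n^\nu D_{\mu\nu}=0$.

By (\ref{r1}) and (\ref{r2}), the sum of (\ref{box}) and (\ref{sail}) is $a(k_TT+k_\Sigma\Sigma+k_EE)$, with
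\begin{align}
k_T&=\int\limits_0^1dx\Bigl\{u[(d-2)xJ+2xyb_1J']+(2-d)jx^jyJ+4uxJ/y\Bigr\},\nonumber\\
k_\Sigma&=\int\limits_0^1dx\,J'\Bigl\{ux[(d-2)xy-b_3-2(1+\epsilon)b_4]\nonumber\\[-2mm]
&\hspace{28mm}+jx^jy[(2-d)xy+b_3]+4ux(r-y)\Bigr\},\label{k}\\
k_E&=\int\limits_0^1dx\,J'\Bigl\{-juxyb_1+jy[(x^{j-1}-1)b_2-4rx]+4u(y-r)\Bigr\}.\nonumber
\end{align}
In each expression the last term comes from (\ref{sail}). Integrating the middle term of $k_T$ by parts, we get
\be
k_T=2\int\limits_0^1dx\,u\,\frac{1+x^2}y\Bigl(\frac1\epsilon+\ln\frac{\mu^2}{y^2}-1\Bigr).
\label{kT}
\ee
Its pole is removed by the usual renormalization of the twist-two operator.

In the other two integrals $J'\simeq-y^{-2-2\epsilon}$, so the endpoint $y\to0$ needs care. There $u\simeq-jy$ and $(b_1,b_2,b_3,b_4)\to(2,2-2r,4r,-2r)$ for any $d$. The brace in $k_E$ is therefore $O(y^2)$. The brace in $k_\Sigma$ is $-4\epsilon rjy+O(y^2)$, and its linear term leaves the finite contribution $-2rj$. In the rest we can put $d=4$:
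\begin{align}
k_\Sigma&=-2rj+2\int\limits_0^1\frac{dx}{y^2}(1+x)(y-r)(xu+jx^jy)\nonumber\\
&=9-\frac2N-\frac6{N+1}-4H_N+r\Bigl(2N+2+\frac2N-6H_N\Bigr),\label{kS}\\
k_E&=-\int\limits_0^1\frac{dx}{y^2}\bigl[2jx^jy(y^2-r)+(4u+2jxy)(y-r)\bigr]\nonumber\\
&=4H_N-N+1-\frac2N-\frac4{N+1}+2r(N-1)(H_{N-1}-3).\label{kE}
\end{align}
Here $H_N=1+\frac12+\dots+\frac1N$. The integrals follow from $\int_0^1dx\,x^ku/y=H_k-H_{j+k}$ and one integration by parts.

According to (\ref{SE}), the coefficient of $\mu_G^2$ contains $k_\Sigma-\frac23k_E$. Collecting (\ref{tree}), (\ref{point}) and (\ref{kT})--(\ref{kE}), and restoring $m$, we arrive at the main result:
\be
\boxed{\begin{aligned}
M_N=\Bigl(\frac m{m_H}\Bigr)^{N-1}\Biggl\{&C_N\Bigl[1+(N-1)\frac{(N+3)\mu_\pi^2-5c_F\mu_G^2}{6m^2}\Bigr]
+\frac{\alpha_s}{4\pi}g_N\frac{\mu_G^2}{m^2}\\
&-(N-1)(N-3)\frac{(N+1)\rho_D^3+3\rho_{LS}^3}{18m^3}\Biggr\}
\end{aligned}}
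\label{main}
\ee
where
\be
C_N=1+\frac{\alpha_sC_F}{2\pi}\int\limits_0^1dx\,(x^{N-1}-1)\frac{1+x^2}{1-x}\Bigl[\ln\frac{\mu^2}{m^2(1-x)^2}-1\Bigr]
\ee
and
\be
\boxed{\begin{aligned}
g_N={}&\frac{C_F}3\Bigl[2N+25-\frac2N-\frac{10}{N+1}-20H_N\Bigr]\\
&+\frac{C_A}3\Bigl[9N-1+\frac1N-(2N+7)H_N\Bigr].
\end{aligned}}
\label{gN}
\ee
At fixed $N$ the omitted terms are of order $\alpha_s^2$, $\alpha_s/m^3$ and $1/m^4$. For three colours $g_2=-37/27$, $g_3=-77/54$ and $g_4=-26/27$.

Several parts of (\ref{main}) can be compared with known results. At $\alpha_s=0$ and through $1/m^2$ it is the $Q^2\to\infty$ limit of eq.~(33) of \cite{pir}. The factor $C_N$ is the moment of the leading-power function of \cite{mn,wang}. Its appearance in front of $\mu_\pi^2$ is required by reparametrization invariance \cite{rpi}. The $1/m^3$ term is a simple application of the standard dimension-six matrix elements \cite{gk}. None of these results determines $g_N$, which we check in three ways.

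First, $g_1=0$, as quark number conservation requires. Also, the $1/\epsilon$ poles of the separate terms in $k_\Sigma$ and $k_E$ cancel for every $N$. They must do so, since no counterterm is left for them.

Second, consider momentum conservation. Inserting the gluon operator $-n^\mu n^\nu G_{\mu\alpha}G_\nu{}^\alpha$ changes $D_{\mu\nu}$ by $(nk)\,n\partial_kD_{\mu\nu}-2n_\mu n_\nu/k^2$, apart from longitudinal terms that give scaleless integrals. At $N=2$ the first piece cancels the $\cal A$ and $\cal B$ terms of (\ref{box}). The second piece cancels the first two terms of (\ref{sail}). The remaining terms, $\mp4rxyJ'E$, cancel each other. Thus the extra momentum acquired by the quark is exactly that lost by the hard gluon.

Third, $k_\Sigma$ at $x<1$ can be found independently in light-front perturbation theory \cite{lb}. Take a magnetic field along the spatial direction of $n$. Then $E=0$, and $\Sigma$ is a number $\varphi$ for a quark of positive helicity. The relative transverse momentum $l=yq_T-xk_T$ obeys $[l_1,l_2]=i\chi\varphi$, with $\chi=(1-r)y^2+rx^2$. The energy denominators are $l^2+y^2-\sigma\varphi$, where $\sigma$ comes from the magnetic moments of the three particles.

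The two amplitudes that conserve the quark helicity have vertices $l_\mp=l_1\mp il_2$, weights $1/y$ and $x^2/y$, and $\sigma_\pm=y^2-ry\pm2rx$. The helicity-flip amplitude has weight $y^3$ and $\sigma_f=(1+x)(r-y)$. We use $l_\pm X(l^2)l_\mp=(l^2\pm\chi\varphi)X(l^2\pm2\chi\varphi)$ and integrate the squared amplitudes with $2a\,dl^2$. The term of the emission probability linear in $\varphi$ is
\be
2a\varphi\Bigl[\frac{\sigma_+-\chi+x^2(\sigma_-+\chi)}{y^3}+\frac{\sigma_f}y\Bigr]
=a\varphi\Bigl[\frac{4x}y-2-6x+r\Bigl(2+\frac{6x}y\Bigr)\Bigr].
\ee
At $x<1$ the inverse Mellin transforms of $H_N$, $1/N$ and $1/(N+1)$ are $-x/y$, $1$ and $x$. Hence this expression reproduces both colour structures of (\ref{kS}).

Equation (\ref{main}) fixes the violation of heavy quark spin symmetry in the distribution. At leading order the vector ($V$) and pseudoscalar ($P$) mesons have the same $\mu_\pi^2$, while $\mu_G^2(V)=-\mu_G^2(P)/3$ and $m_V-m_P=2c_F\mu_G^2(P)/3m$. Therefore
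\be
m_V^{N-1}M_N^V-m_P^{N-1}M_N^P=m^{N-2}(m_V-m_P)\Bigl[\frac53(N-1)C_N-\frac{\alpha_s}{2\pi}g_N\Bigr],
\ee
with relative corrections of order $\alpha_s^2$ and $1/m$. For the momentum fractions the quark mass remains only in a logarithm:
\be
m_VM_2^V-m_PM_2^P=\frac53(m_V-m_P)\Bigl[1-\frac{\alpha_s}\pi\Bigl(\frac{229}{270}+\frac89\ln\frac{\mu^2}{m^2}\Bigr)\Bigr].
\ee
This relation can be tested on the lattice.

For a numerical illustration we express the prefactor through the $\overline{\rm MS}$ mass $\bar m$, using $m=\bar m(1+4a)$, and take $\mu=\bar m$. Then $m^{N-1}C_N=\bar m^{N-1}(1+d_Na)$, with the small coefficients $d_2=2/9$, $d_3=23/36$ and $d_4=1291/900$. We choose $\bar m=1.27$ GeV, $\alpha_s=0.38$, $m_H=1.87$ GeV for the $D$ meson, and $4.18$ GeV, $0.22$, $5.28$ GeV for the $B$ meson. For both we take the round values $\mu_\pi^2=0.30$ GeV$^2$, $c_F\mu_G^2=0.35$ GeV$^2$, $\rho_D^3=0.2$ GeV$^3$ and $\rho_{LS}^3=-0.1$ GeV$^3$. The table shows the prefactor $(m/m_H)^{N-1}C_N$ and the four relative corrections to it, evaluated with the one-loop pole mass.

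\begin{center}
\begin{tabular}{cc|c|cccc|c}
&$N$&prefactor&$\mu_\pi^2$&$c_F\mu_G^2$&$g_N$&$1/m^3$&$M_N$\\ \hline
$D$&2&0.685&0.115&$-0.134$&$-0.007$&0.005&0.67\\
&3&0.473&0.276&$-0.268$&$-0.007$&0&0.47\\
&4&0.331&0.483&$-0.402$&$-0.005$&$-0.036$&0.34\\ \hline
$B$&2&0.796&0.012&$-0.014$&$-0.0004$&0.0002&0.79\\
&3&0.636&0.029&$-0.028$&$-0.0004$&0&0.64\\
&4&0.513&0.050&$-0.042$&$-0.0003$&$-0.001$&0.52
\end{tabular}
\end{center}

These numbers only indicate the sizes of the terms, and we attach no error estimate to them. They are not directly comparable with the values quoted in \cite{og}, which refer to finite $Q^2$ and contain no gluon radiation. Most of the deviation of $M_N$ from unity comes from the prefactor, which need not be expanded in $1/m$. For charm the two $1/m^2$ terms are separately sizeable and grow with $N$, but they largely cancel in the pseudoscalar meson. The $g_N$ and $1/m^3$ terms are each below one per cent for $N=2,3$.

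We conclude that the sum-rule series cannot be made to converge for the $c$ quark by including higher powers of $1/m_c$. Equation (\ref{main}) replaces it by a model-independent expansion that is complete through $\alpha_s/m^2$. Like any operator expansion it should be regarded as asymptotic, and for charm it is useful for the lowest moments. Its application to fragmentation functions would need the additional reciprocity assumption made in \cite{og,bko}, which we have not used.

\end{document}
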